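\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Borel ideals with large tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
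We study the largest dimension $\Tm(d)$ of a tangent space to the Hilbert scheme of $d$ points in three-space when $d$ is not a tetrahedral number. A quadratic transform lets us pass from a Borel ideal to a much smaller ideal on the blowup of the origin. We obtain the recursion $\Tm(\binom{k+2}{3}+n)=\Tm(\binom{k+2}{3})+\Tm(n)$ for $n\le k$, and we prove Rezaee's conjectured formulas for nine families of lengths. For all but finitely many $d$, we decide whether the lexicographic ideal has the largest tangent space, as Brian\c{c}on and Iarrobino predicted, and we find the leading term of the discrepancy.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $S=K[x,y,z]$, where $K$ is an infinite field, and let $\mm=(x,y,z)$. The Hilbert scheme of $d$ points in $\mathbb{A}^3$ parametrizes the ideals $I\subseteq S$ of colength $d$, and its tangent space at $I$ is $\Hom_S(I,S/I)$. We write $T(I)$ for the dimension of this space and $\Tm(d)$ for its largest value. The problem of finding $\Tm(d)$, which measures how singular the Hilbert scheme is, goes back to Brian\c{c}on and Iarrobino \cite{BI}. The maximum is always attained at a Borel (that is, strongly stable) ideal.

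Put $t_k=\binom{k+2}{3}$, the colength of $\mm^k$. For $t_k\le d<t_{k+1}$, let $L_d$ be the lexicographic ideal of colength $d$ with $\mm^{k+1}\subseteq L_d\subseteq\mm^k$. Brian\c{c}on and Iarrobino conjectured first that $\Tm(t_k)=T(\mm^k)$, and second that $\Tm(d)=T(L_d)$ for every $d$. Sturmfels \cite{St} disproved the second conjecture for $d=8$ and $d=16$. Ramkumar and Sammartano \cite{RS} gave infinitely many counterexamples, and they raised the problem of finding a statement that is valid for arbitrary $d$. Refining their methods, Mackenzie and Rezaee \cite{MR} proved an upper bound for $\Tm(d)$ that settles the first conjecture in three variables. Between tetrahedral numbers, however, this bound can exceed $T(L_d)$ by a constant multiple of $d$. On the basis of computations for $d\le 40$, Rezaee \cite[Section 1.4]{Re} conjectured the value of $\Tm(d)$, together with an ideal attaining it, for nine infinite families of non-tetrahedral lengths. Her separate conjecture on the initial degree of an extremal ideal was recently proved for a large class of lengths by Rezaee and Saberi \cite{ReS}, and related work is announced in \cite{MR}.

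Our aim is to determine $\Tm(d)$ itself. Every $d\ge1$ has a unique expansion
\begin{equation}\label{e:expansion}
d=t_k+\sum_{i=0}^{j-1}(k+1-i)+e,\qquad 0\le j\le k,\quad 0\le e\le k-j,
\end{equation}
and we will see that
\[
T(L_d)=\left(\binom{k+1}{2}+j\right)\left(\binom{k+2}{2}+j\right)+\binom{j+1}{2}+3e.
\]
It turns out that the remainder $e$ controls the failure of the second conjecture. When $j=0$ the problem reproduces itself exactly, since $\Tm(t_k+e)=T(\mm^k)+\Tm(e)$. We prove this recursion, and all of Rezaee's formulas, for every $k$. For all sufficiently large $d$, we prove that
\[
\Tm(d)=T(L_d)\quad\text{if and only if}\quad e\le1,\ \text{ or }\ j=0\text{ and }e\le3,
\]
and that
\[
\Tm(d)=T(L_d)+\tfrac14(6e)^{4/3}+O(e^{5/4}).
\]
As $e=O(d^{1/3})$, this determines $\Tm(d)$ up to $O(d^{5/12})$.

The method resembles that of Francisco, Mermin, and Schweig \cite{FMS}, who compute invariants of a Borel ideal from its Borel generators and truncations, avoiding its many ordinary generators. We use both notions in studying the tangent space. The ordinary generators account for the homomorphisms into the socle, which are easy to count. Truncation identifies what remains with a space of homomorphisms out of the quadratic transform of $I$, an ideal which usually has very few generators. The transform is the one from Zariski's theory of contracted ideals \cite[Appendix 5]{ZS}.

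Section~\ref{s:prelim} fixes notation and adapts the estimates of \cite{MR,RS} to modules. In Section~\ref{s:transforms}, we compare the tangent space of a Borel ideal with that of its transform. Section~\ref{s:lex} treats ideals that are close to being lexicographic and supplies our lower bounds. We prove the recursion and Rezaee's formulas in Section~\ref{s:near}, and the results for large $d$ in Section~\ref{s:large}.

\section{Preliminaries}\label{s:prelim}

We order the variables as $x,y,z$, and we write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$ over $K$. The \emph{order} of a monomial ideal is the least degree of a monomial in it.

\begin{definition}[see \cite{FMS}]
A \emph{Borel move} replaces a variable dividing a monomial by an earlier variable. A monomial ideal is \emph{Borel} if it is closed under Borel moves. The smallest Borel ideal containing $g_1,\dots,g_s$ is $\Borel(g_1,\dots,g_s)$, and the $g_i$ are \emph{Borel generators} of it. If $\deg g\ge D$, the \emph{truncation} $\trunc_D(g)$ is the product of the first $D$ factors of $g$, when the factors are listed in the order of the variables.
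\end{definition}

We will use the following known facts.

\begin{theorem}\label{t:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Section 1]{RS} The number $\Tm(d)$ does not depend on $K$, and it is attained at a Borel ideal.
\item[(b)] \cite{MNOP,RS} If $I\subseteq S$ is a monomial ideal of colength $d$, then $T(I)\equiv d\pmod 2$.
\item[(c)] \cite[Section 2]{RS} If $M$ and $N$ are finitely generated multigraded modules over a polynomial ring in $n$ variables, and $M$ has finite length, then $\ext^i(M,N)=\ext^{n-i}(N,M)$.
\end{enumerate}
\end{theorem}

By (a), we may take $K=\mathbb{C}$. We set $\Tm(0)=0$. Adding an isolated point shows that $\Tm(d+1)\ge\Tm(d)+3$.

\begin{notation}\label{n:shape}
From now on, $I$ is a Borel ideal of finite colength $d\ge1$ and order $r$. Let $\alpha_i$ be minimal such that $x^iy^{\alpha_i}\in I$. Then $\alpha_0>\dots>\alpha_{r-1}>\alpha_r=0$, and we call the strict partition $\alpha$ the \emph{shape} of $I$. For $0\le i\le r$ put $\nu_i=\alpha_i+i-r$, so that $\nu_0\ge\dots\ge\nu_r=0$. Set
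\[
p=|\alpha|=\binom{r+1}{2}+|\nu|,\qquad \ell(\alpha)=\sum_i\binom{\alpha_i+1}{2},
\]
\[
F(\alpha)=p^2+\ell(\alpha)+\sum_i(2i+1)\alpha_i .
\]
The \emph{hull} of $I$ is
\[
I^\circ=\Borel(x^iz^{\alpha_i}:0\le i\le r)=\bigoplus_{i\ge0}x^i(y,z)^{\alpha_i}K[y,z].
\]
It contains $I$, has colength $\ell(\alpha)$, and meets $K[x,y]$ in the same monomials as $I$. The \emph{excess} of $I$ is $E=\dim_KI^\circ/I=d-\ell(\alpha)$.
\end{notation}

Define $B_r(d)=(2r+1)d-2\binom{r+2}{4}$. One checks that
\begin{equation}\label{e:Bstep}
B_r(d)-B_{r-1}(d)=2(d-t_{r-1}),\qquad B_k(t_k)=\binom{k+1}{2}\binom{k+2}{2}.
\end{equation}
Put $B(d)=B_k(d)$ for $t_k\le d<t_{k+1}$. Then $B$ is increasing, $B_r(d)\le B(d)$ whenever $t_r\le d$, and
\begin{equation}\label{e:Bsize}
B(d)=\tfrac14(6d)^{4/3}+O(d),\qquad B(d)\le\tfrac14d(d+14).
\end{equation}
To verify the last inequality, note that for $k=2,3,4$ the difference $d(d+14)-4B_k(d)$ equals $(d-2)(d-4)$, $(d-4)(d-10)$, and $(d-10)(d-12)$, respectively. For all other $k$ we have $t_k+14\ge8k+4$.

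For a module $M$ of finite length, set $\eps(M)=\ext^1(M,M)-\hom(M,M)$. Observe that $T(I)=d+\eps(S/I)$. The next lemma is a module version of the slicing argument of \cite{RS}, including the correction term found in \cite{MR}.

\begin{lemma}\label{l:slices}
Let $R=K[y,z]$, and let $M$ be an $S$-module that is isomorphic over $R$ to a finite sum $\bigoplus_iR/A_i$, where $A_i$ is a monomial ideal of finite colength $l_i$ and order $a_i$. Then
\[
\eps(M)\le\sum_{i,i'}\left(l_i+l_{i'}-\binom{|a_i-a_{i'}|+1}{2}\right).
\]
\end{lemma}

\begin{proof}
The map $x\otimes1-1\otimes x$ on $S\otimes_RM$ is injective with cokernel $M$. Hence there is an exact sequence
\begin{multline*}
0\to\Hom_S(M,M)\to\Hom_R(M,M)\to\Hom_R(M,M)\\
\to\Ext^1_S(M,M)\to\Ext^1_R(M,M),
\end{multline*}
and $\eps(M)\le\ext^1_R(M,M)$. The alternating sum of the $\ext^i_R(M,M)$ is zero because $M$ has rank zero, so $\ext^1_R(M,M)=2\hom_R(M,M)$ by Theorem~\ref{t:known}(c). Finally, $\hom_R(R/A_i,R/A_{i'})=l_{i'}-\dim_KR/(A_{i'}:A_i)$, and $(A_{i'}:A_i)$ has order at least $a_{i'}-a_i$.
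\end{proof}

Part (a) of the following corollary is \cite[Theorem A]{MR}.

\begin{corollary}\label{c:slices}
\leavevmode
\begin{enumerate}
\item[(a)] $T(I)\le B_r(d)$. In particular, $\Tm(d)\le B(d)$.
\item[(b)] If $\nu_0\ne\nu_{r-1}$, then $T(I)\le B_r(d)-(r-1)(r+2)$.
\item[(c)] $T(I^\circ)\le F(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Decompose $S/I$ by powers of $x$. The $r$ summands have orders $\alpha_i$, so
\[
T(I)\le(2r+1)d-2\sum_{i<i'<r}\binom{i'-i+\nu_i-\nu_{i'}+1}{2}.
\]
Since $\sum_{i<i'<r}\binom{i'-i+1}{2}=\binom{r+2}{4}$, we get (a). If $\nu_{s-1}>\nu_s$ with $0<s<r$, the bound improves by at least $2\sum_{i<s\le i'<r}(i'-i+1)=s(r-s)(r+2)$, which gives (b). For $I^\circ$ we have $l_i=\binom{\alpha_i+1}{2}$, and the summand in Lemma~\ref{l:slices} equals $\alpha_i\alpha_{i'}+\min(\alpha_i,\alpha_{i'})$. This gives (c).
\end{proof}

\section{Transforms}\label{s:transforms}

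Put $X=x/z$ and $Y=y/z$, and let $P=K[X,Y,z]\supseteq S$. A monomial $X^aY^bz^D$ of $P$ lies in $S$ exactly when $a+b\le D$, and in $zS$ exactly when $a+b<D$.

\begin{definition}
The \emph{transform} of $I$ is the monomial ideal $J\subseteq P$ with $IP=z^rJ$. We write $J^\circ$ for the transform of $I^\circ$, we write $\tau$ for the order of $J^\circ$ in the variables $X,Y,z$, and we put $M=J^\circ/J$.
\end{definition}

The ideal $I^\circ P$ is generated by the Borel generators of $I^\circ$ listed in Notation~\ref{n:shape}. Thus $J^\circ=(X^iz^{\nu_i}:0\le i\le r)$, and $Y$ is a nonzerodivisor on $P/I^\circ P$. The goal of this section is the following theorem, in which $T(J)$ is computed over $P$.

\begin{theorem}\label{t:excess}
\leavevmode
\begin{enumerate}
\item[(a)] If $\nu=0$, then $T(I)=T(\mm^r)+T(J)$, and $J$ has colength $E$. Here $T(\mm^r)=\binom{r+1}{2}\binom{r+2}{2}$.
\item[(b)] In general, $T(I)\le T(I^\circ)+B(E)+4\tau E$.
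\item[(c)] If $|\nu|=1$, then $T(I)\le T(I^\circ)+\max(7E,\,B(E)+4E-4)$.
\end{enumerate}
\end{theorem}

We begin by showing that truncation decides membership in $IP$. For a monomial $u=X^aY^bz^D$ of $P$, put $\tr(u)=\trunc_D(x^ay^bz^D)$. This monomial divides $u$ in $P$.

\begin{lemma}\label{l:trunc}
A monomial $u\in P$ lies in $IP$ if and only if $\tr(u)\in I$. Moreover, $z$ annihilates the kernel of the multiplication map $P\otimes_SI\to IP$.
\end{lemma}

\begin{proof}
Suppose that $u=qg$ for monomials $q\in P$ and $g\in I$. We modify the pair $(q,g)$ by steps of two kinds. If $z$ divides $q$ in $P$, pass to $(q/z,\,zg)$. If $V\in\{X,Y\}$ divides $q$, and $g$ is divisible in $S$ by a variable $v'=V'z$ that comes after $v=Vz$, pass to $(qV'/V,\,gv/v')$. The new second entry is in $I$ because $I$ is Borel. Neither step changes $qg$ or $zq\otimes g$. For the second step this follows from
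\[
zq\otimes g=\frac qV\otimes vg=\frac qV\otimes v'\cdot\frac{gv}{v'}=z\frac{qV'}{V}\otimes\frac{gv}{v'}.
\]
Each step lowers $q$ in the lexicographic order, so the process stops. At that point $q\in K[X,Y]$. Furthermore, $g$ is a power of $x$ if $X$ divides $q$, and $g\in K[x,y]$ if $Y$ divides $q$. These conditions force $g=\tr(u)$.

Hence $\tr(u)\in I$, and $zq\otimes g$ depends only on $u$. The kernel is spanned by the differences $q\otimes g-q'\otimes g'$ with $qg=q'g'$, so $z$ annihilates it. Conversely, $\tr(u)\in I$ implies $u\in IP$.
\end{proof}

If $u\in S$, then $\tr(u)=u$, and if $u\notin zS$, then $\tr(u)\in K[x,y]$. Therefore
\begin{equation}\label{e:contract}
IP\cap S=I,
\end{equation}
and the monomials of $I^\circ P\smallsetminus IP$ are exactly those of $I^\circ\smallsetminus I$. They all lie in $zS$, and $M$ has length $E$. The construction can be reversed.

\begin{lemma}\label{l:realize}
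Let $I^\circ$ be a hull of order $r$. Let $J\subseteq J^\circ$ be a monomial ideal that is closed under replacing $Y$ by $X$. Suppose that $J^\circ\smallsetminus J$ contains finitely many monomials $u$, and that $z^ru\in zS$ for each of them. Then $S\cap z^rJ$ is a Borel ideal with hull $I^\circ$ and transform $J$.
\end{lemma}

\begin{proof}
The three Borel moves multiply a monomial by $X$, $Y$, and $X/Y$, so $I=S\cap z^rJ$ is Borel. The monomials of $I^\circ\smallsetminus I$ are the $z^ru$. None of them is in $K[x,y]$, so $I^\circ$ is the hull of $I$. They are then also the monomials of $I^\circ P\smallsetminus IP$, whence $IP=z^rJ$.
\end{proof}

Let $N(I)$ be the space of those $\psi\in\Hom_P(IP,P/IP)$ that map $I$ into the image of $zS$. It is multigraded, and it contains $\Hom_P(IP,I^\circ P/IP)\cong\Hom_P(J,M)$.

\begin{proposition}\label{p:formula}
$T(I)=p(p+r+1)+\dim_KN(I)$.
\end{proposition}

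\begin{proof}
Let $\varphi\in\Hom_S(I,S/I)$. By Lemma~\ref{l:trunc}, the map $P\otimes_SI\to P/IP$ given by $q\otimes g\mapsto zq\varphi(g)$ factors through $IP$. This defines a linear map $\Theta\colon\Hom_S(I,S/I)\to N(I)$.

To see that $\Theta$ is onto, take $\psi\in N(I)$. Let $g_i$ be the minimal generators of $I$, and choose $h_i\in S$ such that $zh_i$ represents $\psi(g_i)$. In any relation $\sum a_ig_i=0$ over $S$, the $a_i$ lie in $\mm\subseteq zP$. Applying $\psi$ to $\sum(a_i/z)g_i=0$ gives $\sum a_ih_i\in IP\cap S=I$. Thus $g_i\mapsto h_i$ defines a preimage of $\psi$.

Since $I$ is Borel, $(I:z)=(I:\mm)$. By \eqref{e:contract}, the kernel of $\Theta$ therefore consists of the maps into the socle of $S/I$. (These are the socle maps of \cite{RS}.) There is one socle monomial $x^ay^bz^c$ for each $x^ay^b\notin I$, so the socle has dimension $p$. The minimal generators of $I$ are the products of $z$ with the socle monomials, together with the $r+1$ monomials $x^iy^{\alpha_i}$. Hence the kernel has dimension $p(p+r+1)$.
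\end{proof}

\begin{proposition}\label{p:compare}
For $\psi\in N(I)$, let $\bar\psi\colon IP\to P/I^\circ P$ be the induced map. Then
\[
T(I)\le T(I^\circ)+\hom_P(J,M)+\ext^1_P(J^\circ,M),
\]
and the last term can be omitted if every $\bar\psi$ extends to $I^\circ P$.
\end{proposition}

\begin{proof}
The kernel of $\psi\mapsto\bar\psi$ is $\Hom_P(J,M)$. In the image, the maps that extend to $I^\circ P$ form a subspace of codimension at most $\ext^1_P(M,P/I^\circ P)$. By Theorem~\ref{t:known}(c), this number equals $\ext^2_P(P/I^\circ P,M)=\ext^1_P(J^\circ,M)$. The ideals $I$ and $I^\circ$ have the same $p$ and $r$. By Proposition~\ref{p:formula}, it now suffices to show that any extension $\chi$ of any $\bar\psi$ lies in $N(I^\circ)$.

Let $g=x^iy^{\alpha_i-c}z^c$ be a generator of $I^\circ$. Then $Y^cg=x^iy^{\alpha_i}\in I$, so $Y^c\chi(g)$ is in the image of $zS$. Write $\chi(g)$ as a combination of monomials $u\notin I^\circ P$. The monomials $Y^cu$ are also outside $I^\circ P$, so they lie in $zS$. It follows that each $u$ lies in $zS$, as required.
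\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:excess}]
Proposition~\ref{p:formula}, Corollary~\ref{c:slices}(a), and \eqref{e:Bstep} give the well-known value of $T(\mm^r)$. If $\nu=0$, then $I^\circ=\mm^r$, $J^\circ=P$, and $M=P/J$. Proposition~\ref{p:formula} gives $T(I)\ge T(\mm^r)+T(J)$, and Proposition~\ref{p:compare} gives the reverse inequality. This proves (a).

The generators of $J^\circ$ involve only two variables, so there is a resolution $0\to P^s\to P^{s+1}\to J^\circ\to0$ with $s\le\tau$. Putting $\eta=\ext^1_P(J^\circ,M)$, we find that $\eta\le\tau E$ and $\hom_P(J^\circ,M)=E+\eta$. The sequence $0\to J\to J^\circ\to M\to0$ gives $\hom_P(J,M)\le\hom_P(J^\circ,M)+\eps(M)$. Thus Proposition~\ref{p:compare} yields
\begin{equation}\label{e:eta}
T(I)-T(I^\circ)\le E+2\eta+\eps(M).
\end{equation}

To bound $\eps(M)$, choose monomials $1=u_0,u_1,\dots,u_\tau$ such that $u_\tau\in J^\circ$ and each $u_i/u_{i-1}$ is $X$ or $z$. The quotient of $J^\circ\cap(u_{i-1})$ by $J^\circ\cap(u_i)$ is annihilated by $u_i/u_{i-1}$, and it is cyclic because $J^\circ$ is generated in $K[X,z]$. Also $J^\circ\cap(u_\tau)=(u_\tau)$. Taking images, we obtain a filtration of $M$ with factors $P/A_0,\dots,P/A_\tau$, where the $A_i$ are monomial ideals, $P/A_0$ is a submodule of $M$, and each of $A_1,\dots,A_\tau$ contains a variable. Let $b$ be the order of $A_0$, so that $t_b\le E$.

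The tangent space at $M$ to the scheme of commuting triples of $E\times E$ matrices has dimension $E^2+\eps(M)$. Hence $\eps$ cannot decrease under degeneration. It is also unchanged by automorphisms of $P$. We first degenerate $M$ to $\bigoplus P/A_i$. Then, using one general change of coordinates and one weight vector, we degenerate all the $A_i$ to their generic initial ideals \cite[Sections 15.8 and 15.9]{Ei}. These are Borel ideals of the same orders. Over the ring of the last two variables, the limit is a sum of at most $b+\tau$ nonzero cyclic modules, and $b$ of the corresponding ideals have distinct orders. Lemma~\ref{l:slices} gives $\eps(M)\le2(b+\tau)E-2\binom{b+2}{4}$. By \eqref{e:eta},
\[
T(I)-T(I^\circ)\le B_b(E)+2\tau E+2\eta,
\]
and (b) follows.

In (c) we have $J^\circ=(X,z)$, $\tau=1$, and $\eta=\dim_KM/(X,z)M$. If $b\le1$, the last bound is at most $7E$. If $b\ge2$, then $X$ and $z$ are independent in $P/A_0\subseteq M$, so $\eta\le E-2$.
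\end{proof}

\begin{example}\label{e:eight}
The ideal $I=(x,y,z^2)^2=\Borel(y^2,yz^2,z^4)$ has colength $8$, hull $\mm^2$, and transform $(X,Y,z)^2$. Hence $T(I)=18+18=36$, while $T(L_8)=32$ by Corollary~\ref{c:lex} below. This recovers the failure of the second conjecture at $d=8$ found in \cite{St}.
\end{example}

\section{Lexicographic hulls}\label{s:lex}

Write $p=\binom{k+1}{2}+j$ with $0\le j\le k$. The \emph{lexicographic shape} $\alpha^p$ is the shape with $r=k$ in which $\nu$ consists of $j$ ones followed by zeros. Each $\alpha^{p+1}$ arises from $\alpha^p$ by adding one to the part $\alpha_j=k-j$. Put $\lambda(p)=\ell(\alpha^p)$ and $f(p)=F(\alpha^p)$. Induction on $j$ gives
\[
\lambda(p)=t_k+\sum_{i=0}^{j-1}(k+1-i),\qquad f(p)=p(p+k+1)+\binom{j+1}{2},
\]
and the definitions of $\ell$ and $F$ give
\begin{equation}\label{e:steps}
\lambda(p+1)-\lambda(p)=k+1-j,\qquad f(p+1)-f(p)>2p.
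\end{equation}
Thus \eqref{e:expansion} says that $d=\lambda(p)+e<\lambda(p+1)$.

\begin{lemma}\label{l:shapes}
Let $\alpha\ne\alpha^p$ be a strict partition of $p$, and put $\Delta=\ell(\alpha)-\lambda(p)$. Then $\Delta\ge2$ and $F(\alpha)\le f(p)+\Delta$. If $\alpha$ has fewer than $k$ parts, then $\ell(\alpha)\ge\lambda(p+1)-1$.
\end{lemma}

\begin{proof}
Since $\alpha\ne\alpha^p$, we have $\nu_0\ge2$. Subtract one from the last part $\alpha_i$ with $\nu_i=\nu_0$. If $\nu_0-\nu_{r-1}\ge2$, add one to the first part $\alpha_{i'}$ with $\nu_{i'}=\nu_{r-1}$. Otherwise $\nu_{r-1}\ge1$, and we append a new part equal to $1$. In both cases the result is a strict partition of $p$, the value of $\ell$ drops by at least two, and $F-\ell$ increases. Repetition leads to $\alpha^p$, which proves the first two claims.

Now let $r<k$. Using only steps of the first kind, we may assume that $\nu_0-\nu_{r-1}\le1$. Since $|\nu|>r$, it follows that $\alpha_{r-1}\ge2$. Appending a part $1$ gives a strict partition of $p+1$, so $\ell(\alpha)+1\ge\lambda(p+1)$.
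\end{proof}

For the lexicographic shape we can sharpen Proposition~\ref{p:compare}.

\begin{proposition}\label{p:row}
Suppose that $I$ has shape $\alpha^p$ with $j\ge1$, so that $J^\circ=(X^j,z)$. Put $A=J\cap K[X,Y]$.
\begin{enumerate}
\item[(a)] $T(I)\ge f(p)+\hom_P(J,M)-\delta$, where $\delta$ is the number of pairs $a,b\ge0$ with $a+b<j$ and $zX^{a-j}Y^bA\not\subseteq J$.
\item[(b)] If $zY\in J$, then $T(I)\le f(p)+\hom_P(J,M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $a,b\ge0$ satisfy $a+b<j$ and $zX^{a-j}Y^bA\subseteq J$. Define $\psi$ to be multiplication by $X^{a-j}Y^b$ on $z^kA$, and zero on the monomials of $IP$ divisible by $z^{k+1}$ in $P$. The assumption makes $\psi$ linear over $P$. Since $X^{a-j}Y^b=x^{a-j}y^bz^{j-a-b}$, we have $\psi\in N(I)$. These maps have distinct multidegrees, and $\bar\psi(z^kX^jY^s)\ne0$ for large $s$. So they are independent modulo $\Hom_P(J,M)$, and Proposition~\ref{p:formula} applies.

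(b) By Proposition~\ref{p:compare} and Corollary~\ref{c:slices}(c), it is enough to extend $\bar\psi$ to $I^\circ P$ when $\psi\in N(I)$ is homogeneous of multidegree $w=X^aY^bz^c$. A power of $Y$ annihilates $M$, so $\bar\psi$ extends to a map $\chi\colon I^\circ P\to(P/I^\circ P)[Y^{-1}]$ of multidegree $w$. If $b\ge0$, then $\chi$ sends the generators $z^{k+1}$ and $z^kX^j$ into $P/I^\circ P$, and we are done. We assume that $b<0$ and show that $\chi=0$.

Suppose that $\chi(z^{k+1})\ne0$. Then $a\ge0$ and $c<0$. Also $\bar\psi(y^{k+1})\ne0$, so $wy^{k+1}\in zS$, which means that $a+b<c$. Hence $b\le-2$. But then $\bar\psi(z^{k+1}Y)$ is a nonzero element of $P/I^\circ P$ with negative $Y$-degree, which is absurd.

Suppose that $\chi(z^kX^j)\ne0$. Then either $c<0$, or $c=0$ and $a<0$. If $c<0$, then $\bar\psi(x^k)=X^{k-j}\chi(z^kX^j)$ is nonzero and has negative $Y$-degree, which is again absurd. If $c=0$, then $\psi$ restricts to a map $\sigma\colon A\to K[X,Y]/A$ of multidegree $w$. List the minimal generators $g_0,g_1,\dots$ of $A$ by increasing $Y$-degree. As $g_0$ is a power of $X$, we have $\sigma(g_0)=0$. Let $u=\operatorname{lcm}(g_i,g_{i+1})$. Then $u/(XY)\notin A$, and so $wu\notin A$. Consequently $\sigma(g_{i+1})\ne0$ would imply $\sigma(u)\ne0$, and hence $\sigma(g_i)\ne0$. By induction $\sigma=0$. Since $X^jY^s\in A$ for large $s$, this contradicts $\chi(z^kX^j)\ne0$.
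\end{proof}

\begin{corollary}\label{c:lex}
Write $d=\lambda(p)+e$ as in \eqref{e:expansion}.
\begin{enumerate}
\item[(a)] $T(L_d)=f(p)+3e$.
\item[(b)] If $j=0$, then $\Tm(d)\ge f(p)+\Tm(e)$.
\item[(c)] If $j\ge1$ and $e\ge2$, then $\Tm(d)\ge f(p)+3e+4$.
\item[(d)] $\Tm(d)\ge f(p)+\frac14(6e)^{4/3}-O(e)$, with an absolute implied constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The ideal $L_d$ has shape $\alpha^p$ and transform $J=(z,X^{j+1},X^jY^e)$, and $M\cong P/(X,Y^e,z)$. The pairwise relations among the three generators of $J$ have coefficients that annihilate $M$, so $\hom_P(J,M)=3e$. Apply Theorem~\ref{t:excess}(a) if $j=0$, and Proposition~\ref{p:row}, with $\delta=0$, if $j\ge1$.

In the remaining parts we specify a transform $J$ and use Lemma~\ref{l:realize} with the hull of shape $\alpha^p$. Its hypotheses hold because $e\le k-j$.

(b) Take a Borel ideal $J\subseteq P$ of colength $e$ with $T(J)=\Tm(e)$. The monomials outside $J$ have degree less than $e$. Apply Theorem~\ref{t:excess}(a).

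(c) Take $J=(z^2,zX,zY,X^{j+1},X^jY^{e-1})$. Then $\delta=0$ and $M\cong K\oplus M'$, where $M'=P/(X,Y^{e-1},z)$. We have $\hom_P(J,K)=5$. The pairwise relations show that a map $J\to M'$ may send the first two generators anywhere in the socle, and the last three anywhere at all. Hence $\hom_P(J,M)\ge5+2+3(e-1)$, and Proposition~\ref{p:row}(a) applies.

(d) We may assume that $e\ge1$. Choose $\beta$ with $t_{\beta+1}\le e<t_{\beta+2}$, so that $(6e)^{1/3}-3\le\beta<e$. It suffices to prove that $\Tm(d)\ge f(p)+\beta^4/4$. If $j=0$, this follows from (b) and $\Tm(e)\ge T(\mm^{\beta+1})$. If $j\ge1$, take $J=J^\circ\cap(X,Y,z)^{\beta+1}$, which gives an ideal $I$ of colength at most $d$. Counting monomials divisible by $z$, we see that $J$ has at least $\binom{\beta+2}{2}$ minimal generators and that the socle of $M$ has dimension at least $\binom{\beta+1}{2}$. Only pairs with $a+b<\beta$ contribute to $\delta$. Therefore
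\[
\Tm(d)\ge T(I)\ge f(p)+\left(\binom{\beta+2}{2}-1\right)\binom{\beta+1}{2}\ge f(p)+\frac{\beta^4}{4}.\qedhere
\]
\end{proof}

\begin{remark}
For $j=1$ and $e=2$, the ideal constructed in (c) appears in \cite[Section 1.4]{Re}. Parts (a) and (c) should also be compared with the counterexamples of \cite[Section 5]{RS}, which precede them.
\end{remark}

\begin{corollary}\label{c:small}
Suppose that $I$ has shape $\alpha^p$ with $j\ge1$. If $E=0$, $1$, or $2$, then $T(I)-f(p)$ is at most $0$, $3$, or $10$, respectively.
\end{corollary}

\begin{proof}
If $E=0$, then $I=L_{\lambda(p)}$. If $J$ contains neither $z$ nor $X^j$, then $E=2$ and $J=(z^2,zX,zY,X^{j+1},X^jY)$, so Proposition~\ref{p:row}(b) gives the bound $5E=10$. Otherwise $M$ is cyclic of length $1$ or $2$. Its annihilator has three generators, so $J$ has at most four. If $E=2$, Proposition~\ref{p:compare} gives the bound $4E+E=10$. If $E=1$, Proposition~\ref{p:row}(b) gives the bound $4$, and $T(I)-T(I^\circ)$ is odd by Theorem~\ref{t:known}(b).
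\end{proof}

\section{Lengths near a tetrahedral number}\label{s:near}

The results of this section hold without any assumption that $k$ is large.

\begin{theorem}\label{t:near}
Let $k\ge1$. Then $\Tm(t_k+n)=T(\mm^k)+G$, where
\[
G=\begin{cases}
\Tm(n)&\text{if }0\le n\le k,\\
k^2+2k+3&\text{if }n=k+1,\\
k^2+2k+6&\text{if }n=k+2\text{ and }k\ge3,\\
k^2+2k+13&\text{if }n=k+3\text{ and }k\ge3,\\
2k^2+4k+9&\text{if }n=2k+1\text{ and }k\ge2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Put $d=t_k+n$. In the five cases $(j,e)$ is $(0,n)$, $(1,0)$, $(1,1)$, $(1,2)$, and $(2,0)$, so the lower bounds come from Corollary~\ref{c:lex}. Let $I$ be a Borel ideal of colength $d$. Then $r\le k$, and we must show that $T(I)\le T(\mm^k)+G$.

First suppose that $r<k$, so that $k\ge2$. By Corollary~\ref{c:slices}(a) and \eqref{e:Bstep},
\[
T(I)\le B_{k-1}(d)=T(\mm^k)+(2k-1)n-k(k+1).
\]
Since $\Tm(n)\ge3n$, the difference $B_{k-1}(d)-T(\mm^k)-G$ is at most $k^2-5k$ in the first case. In the other cases it equals $-2k-4$, $-8$, $2k-16$, and $k^2-5k-10$. Thus it is always at most $k(k-5)$. We may therefore assume that $k\ge6$, and we are done whenever
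\begin{equation}\label{e:save}
T(I)\le B_{k-1}(d)-k(k-5).
\end{equation}
If $r\le k-2$, then \eqref{e:save} follows from \eqref{e:Bstep}, because $d-t_{k-2}\ge k^2$. If $r=k-1$ and $\nu_0\ne\nu_{r-1}$, it follows from Corollary~\ref{c:slices}(b). So let $r=k-1$ and $\nu_0=\dots=\nu_{r-1}$. This common value is $0$ or $1$, since otherwise $\ell(\alpha)\ge t_{k+1}-4>d$.

If the common value is $0$, then $E=d-t_{k-1}<t_k$, and Theorem~\ref{t:excess}(a) gives
\[
T(I)\le T(\mm^{k-1})+B_{k-1}(E)=B_{k-1}(d)-2\binom{k+1}{4}.
\]
This implies \eqref{e:save}. If the common value is $1$, then $\ell(\alpha)=t_k-1$, $E=n+1$, and $\tau=1$. Moreover, $T(I^\circ)\le B_{k-1}(t_k-1)=T(\mm^k)-k^2-3k+1$. By Theorem~\ref{t:excess}(b) and \eqref{e:Bsize},
\[
T(I)-T(\mm^k)\le\tfrac14(n+1)(n+31)-k^2-3k+1.
\]
For $n\le k$ the right side is at most $3n$, because $3k^2-8k-35\ge0$. For $n\le k+3$ it is at most $k^2+2k+3$, because $7k^2-18k-128\ge0$. For $n=2k+1$ it is at most $2k^2+4k+9$, because $k^2-5k-4\ge0$. This finishes the case $r<k$.

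Now suppose that $r=k$. By Lemma~\ref{l:shapes}, $|\nu|\le j\le2$. If $\nu=0$, then $T(I)\le T(\mm^k)+\Tm(n)$ by Theorem~\ref{t:excess}(a). This completes the proof for $n\le k$. Together with $\Tm(3)\le B(3)=9$ and $\Tm(1)=3$, it shows that
\begin{equation}\label{e:table}
\Tm(1),\dots,\Tm(6)=3,\ 6,\ 9,\ 18,\ 21,\ 24.
\end{equation}
In the other four cases we need $\Tm(n)\le G$. This follows from $\Tm(n)\le n(n+14)/4$ when $k\ge4$ or $n=2k+1$, and from \eqref{e:table} otherwise.

If $|\nu|=1$, then $T(I^\circ)=T(\mm^k)+k^2+2k+3$ and $E=n-k-1$. Corollary~\ref{c:small} handles $n\le k+3$. For $n=2k+1$ we have $E=k$, and we need $T(I)-T(I^\circ)\le k^2+2k+6$. This follows from Theorem~\ref{t:excess}(c) and \eqref{e:Bsize}, because $(k-2)(k-3)\ge0$ and $(3k-10)(k-4)\ge0$ for all integers $k$. Finally, if $|\nu|=2$, then $e=0$, and Lemma~\ref{l:shapes} forces $I=L_d$.
\end{proof}

In \cite[Section 1.4]{Re}, Rezaee lists an ideal of colength $d=t_k+n<t_{k+1}$ for each of
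\[
n=1,\ 2,\ 3,\ 4,\ 5,\ k+1,\ k+3,\ 2k+1,\ \binom{k+2}{2}-1.
\]
Here $k\ge3$ in the families $n=3$ and $n=k+3$, and $k\ge3$ is odd in the family $n=5$. She conjectures that each of these ideals attains $\Tm(d)$, and that $\Tm(d)-T(\mm^k)$ equals
\[
3,\ \ 6,\ \ 9,\ \ 18,\ \ 21,\ \ k^2+2k+3,\ \ k^2+2k+13,\ \ 2k^2+4k+9
\]
in the first eight families. In the ninth, her formula is $\Tm(d)=T(\mm^{k+1})-k^2-5k-3$.

\begin{corollary}\label{c:rezaee}
In all nine families, Rezaee's ideal has the largest tangent space, and this space has the conjectured dimension.
\end{corollary}

\begin{proof}
In the first five families her ideal has hull $\mm^k$, and the monomials outside its transform are $\{1\}$, $\{1,z\}$, $\{1,X,Y\}$, $\{1,X,Y,z\}$, and $\{1,X,Y,z,z^2\}$. After renaming the variables, the transform is $L_n$. So the tangent space has the stated dimension by Theorem~\ref{t:excess}(a) and Corollary~\ref{c:lex}(a). For $n\le k$ it is largest by Theorem~\ref{t:near} and \eqref{e:table}. The cases with $n>k$ are $d=3,8,14,15$, with dimensions $9,36,78,81$. Theorem~\ref{t:near} covers all of them but $d=8$. A Borel ideal of colength $8$ has $T(I)\le B_1(8)=24$ if $r=1$. If $r=2$, then $T(I)\le36$ when $\nu=0$, and $T(I)\le32$ when $|\nu|=1$, by Theorem~\ref{t:excess}(a) and Corollary~\ref{c:small}. Hence $\Tm(8)=36$.

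For $n=k+3$ her ideal is the one in the proof of Corollary~\ref{c:lex}(c), and in the other three families it is $L_d$. Theorem~\ref{t:near} applies when $n=k+1$, $k+3$, or $2k+1$. In the ninth family, Corollary~\ref{c:lex}(a) gives $T(L_d)=T(\mm^{k+1})-k^2-5k-3=B(d)$, so the bound of \cite{MR} is already sharp.
\end{proof}

\section{Large lengths}\label{s:large}

Each unit of socle dimension contributes about $k^2$ to $T(I)$, and giving it up frees only about $k$ monomials for the excess. Theorem~\ref{t:excess} shows that this exchange is unprofitable when $k$ is large. All implied constants in this section are absolute.

\begin{theorem}\label{t:large}
The following hold for all sufficiently large $d$, with $k,j,e$ as in \eqref{e:expansion}.
\begin{enumerate}
\item[(a)] Every Borel ideal $I$ of colength $d$ with $T(I)=\Tm(d)$ has the same order, socle dimension, and number of minimal generators as $L_d$.
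\item[(b)] $\Tm(d)=T(L_d)+\frac14(6e)^{4/3}+O(e^{5/4})$.
\item[(c)] $\Tm(d)=T(L_d)$ if and only if $e\le1$, or $j=0$ and $e\le3$. If $j\ge1$ and $e=2$, then $\Tm(d)=T(L_d)+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be a Borel ideal of colength $d$ with $T(I)=\Tm(d)$. Put $p^*=\binom{k+1}{2}+j$, $p=|\alpha|$, and $\Delta=\ell(\alpha)-\lambda(p)$. Then $\Delta\ge0$ and $\Delta+E=d-\lambda(p)$, so $p\le p^*$. Combining Corollary~\ref{c:lex}(a), Theorem~\ref{t:excess}(b), Corollary~\ref{c:slices}(c), and Lemma~\ref{l:shapes}, we get
\begin{equation}\label{e:main}
f(p^*)+3e\le T(I)\le f(p)+\Delta+B(E)+4\tau E.
\end{equation}

(a) We first make a rough estimate of $r$. We have $B_r(d)\ge T(I)\ge T(\mm^k)=B_k(d)-O(k^3)$. Since $t_s/s$ increases with $s$, we also have $t_k-t_s\ge(k-s)k^2/6$ for $s\le k$. By \eqref{e:Bstep},
\[
B_k(d)-B_r(d)\ge2\sum_{s=r}^{k-1}(t_k-t_s)\ge\frac{(k-r)^2k^2}{6}.
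\]
Hence $k-r=O(k^{1/2})$. It follows that $E\le t_{k+1}-t_r=O(k^{5/2})$, and that
\[
\binom{\tau+1}{2}\le|\nu|\le\binom{k+2}{2}-\binom{r+1}{2}=O(k^{3/2}).
\]
By \eqref{e:Bsize}, we conclude that $B(E)+4\tau E=O(k^{5/6}E)$.

Suppose that $q=p^*-p$ is positive. By \eqref{e:steps}, $\Delta+E\le(q+1)(k+1)$ and $f(p^*)-f(p)\ge2pq\ge qr^2$. Then \eqref{e:main} gives $qr^2=O(qk^{11/6})$, which is false for large $k$. Therefore $p=p^*$ and $\Delta+E=e$.

If $r<k$, then Lemma~\ref{l:shapes} gives $\ell(\alpha)\ge\lambda(p+1)-1\ge d$, so $E=0$ and $e=\Delta\ge2$. This contradicts \eqref{e:main}. Hence $r=k$. The socle dimension is $p$ and the number of generators is $p+r+1$, so (a) follows.

(b) The lower bound is Corollary~\ref{c:lex}(d). For the upper bound, consider the $j$ cells $(i,h)$ with $0\le h<\nu_i$. We have $\ell(\alpha)=t_k+\sum(k+1-i+h)$, summed over the cells, and so
\[
\Delta=\binom j2+\sum(h-i)\ge\binom j2-\sum i.
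\]
The sum $\sum i$ counts the pairs of cells with the same second coordinate. Thus $\Delta$ is at least the number of pairs with different second coordinates. Every $(i,h)$ with $i+h<\tau$ is a cell, so
\[
e\ge\Delta\ge\sum_{1\le a<b\le\tau}ab\ge\frac{\tau^2(\tau-1)^2}{8}.
\]
Hence $\tau\le1+(8e)^{1/4}$. By \eqref{e:main} and \eqref{e:Bsize},
\[
T(I)\le f(p)+e+B(e)+4\tau e=f(p)+\tfrac14(6e)^{4/3}+O(e^{5/4}).
\]

(c) If $j=0$, Theorem~\ref{t:near} gives $\Tm(d)-T(L_d)=\Tm(e)-3e$. This is nondecreasing in $e$, and by \eqref{e:table} it vanishes exactly when $e\le3$. Let $j\ge1$. If $e\ge2$, then $\Tm(d)\ge T(L_d)+4$ by Corollary~\ref{c:lex}(c). If $e\le2$, then $\alpha=\alpha^p$, since otherwise Lemma~\ref{l:shapes} would give $\Delta=e=2$ and $E=0$, contradicting \eqref{e:main}. So $E=e$, and Corollary~\ref{c:small} supplies the matching upper bounds.
\end{proof}

\begin{remark}
The ``only if'' direction of (c) was proved for every $d$. The ``if'' direction needs some restriction on $d$, because $d=8$ has $j=e=1$; see Example~\ref{e:eight}. The threshold in Theorem~\ref{t:large} is effective, but we have not computed it. Taking $j=0$ and $e=k$ in (b), we find the worst case of the second conjecture of Brian\c{c}on and Iarrobino:
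\[
\limsup_{d\to\infty}\frac{\Tm(d)-T(L_d)}{d^{4/9}}=\frac{6^{16/9}}{4}.
\]
\end{remark}

Our results leave two natural problems open.

\begin{question}
Is $d=8$ the only length with $e\le1$ for which $\Tm(d)>T(L_d)$?
\end{question}

\begin{question}
What is the exact value of $\Tm(d)$ when $j\ge1$ and $e\ge3$? In particular, can the error term in Theorem~\ref{t:large}(b) be replaced by $O(e)$?
\end{question}

\begin{thebibliography}{MNOP}

\bibitem[BI]{BI} J. Brian\c{c}on and A. Iarrobino, \emph{Dimension of the punctual Hilbert scheme}, J. Algebra \textbf{55} (1978), 536--544.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[FMS]{FMS} C. A. Francisco, J. Mermin, and J. Schweig, \emph{Borel generators}, J. Algebra \textbf{332} (2011), 522--542.

\bibitem[MR]{MR} O. Mackenzie and F. Rezaee, \emph{A proof of the Brian\c{c}on--Iarrobino Conjecture in three dimensions}, arXiv:2508.21717.

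\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov, and R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. \textbf{142} (2006), 1263--1285.

\bibitem[RS]{RS} R. Ramkumar and A. Sammartano, \emph{On the tangent space to the Hilbert scheme of points in $\mathbf{P}^3$}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:1910.07662.

\bibitem[Re]{Re} F. Rezaee, \emph{Conjectural criteria for the most singular points of the Hilbert schemes of points}, arXiv:2312.04520.

\bibitem[ReS]{ReS} F. Rezaee and P. Saberi, \emph{An obstruction to the maximal singularity of the Hilbert scheme of points on threefolds}, arXiv:2609.04054.

\bibitem[St]{St} B. Sturmfels, \emph{Four counterexamples in combinatorial algebraic geometry}, J. Algebra \textbf{230} (2000), 282--294.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol.~II}, Van Nostrand, 1960.

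\end{thebibliography}

\end{document}
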